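\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zeta}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Relative irregularity via Hodge groups]
{The relative irregularity of fibred surfaces via Hodge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

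\begin{abstract}
We study the relative irregularity $q_f$ of a non-trivial fibration
$f\colon S\to B$ of a complex surface in curves of genus $g$, by means of
the Hodge group of the fixed part $A$ of the Jacobians of the fibres. We
prove that $q_f+\dim A_0\le g+1$ for two kinds of isogeny factors $A_0$ of
$A$: those whose Hodge group is independent of that of the rest of the
Albanese variety of $S$, and those of multiplicity one whose Hodge group is
the full symplectic group. Nothing else is assumed on the complementary
factor, and there is no restriction on the genus or on the geometry of the
fibres. As a consequence we obtain new cases of the modified Xiao conjecture
$q_f\le g/2+1$. For instance it holds when $B$ is an elliptic curve without
complex multiplication which occurs at most once in $A$. We do not settle
the conjecture in general.
\end{abstract}

\maketitle

\tableofcontents

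\section{Introduction}

This paper is concerned with the question of how large the constant part of
a varying family of Jacobians can be.

Let $S$ be a smooth complex projective surface, let $B$ be a smooth
projective curve of genus $b$ and let $f\colon S\to B$ be a fibration, that
is a surjective morphism with connected fibres. Let $g\ge 2$ be the genus of
a smooth fibre $F$. The fibration is called \emph{trivial} if $S$ is
birational to $B\times F$ over $B$. The identity component $A$ of the kernel
of $\Alb(S)\to J(B)$ is an isogeny factor of the Jacobian of every smooth
fibre. We call it the \emph{fixed part} of $f$. Its dimension is the
\emph{relative irregularity} $q_f=q(S)-b$.

Xiao proved in \cite{xiao-slope} that $q_f\le (5g+1)/6$ if $f$ is not
isotrivial, and in \cite{xiao-pencil} that $q_f\le (g+1)/2$ if $f$ is not
trivial and $B=\PP^1$. He conjectured that the second bound holds over any
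base. Pirola \cite{pirola} found a counterexample with $(g,q_f)=(4,3)$, and
Albano and Pirola \cite{albano-pirola} found others, with $g=4,6,10$. All of
these have $q_f=g/2+1$. This led to the \emph{modified Xiao conjecture}
\cite[Conjecture 1.1]{bgn}, which predicts that every non-trivial fibration
satisfies
\begin{equation}\label{xiao}
\tag{$*$} q_f\le \frac g2+1 .
\end{equation}

Most of the results on \eqref{xiao} assume something about the general
fibre. It is known for hyperelliptic and bielliptic fibres \cite{cai} and for
plane quintics \cite{fnp}. Barja, Gonz\'alez-Alonso and Naranjo \cite{bgn}
proved that $q_f\le g-c_f$ if $f$ is not isotrivial, where $c_f$ is the
Clifford index of the general fibre, and this gives \eqref{xiao} when $c_f$
is maximal.

The work closest to ours is \cite{pirola}, where the hypothesis is of
Hodge-theoretic nature. The fibres of $f$ map to $A$ up to translation, and
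this defines an Abel--Jacobi map from $B$ to a primitive intermediate
Jacobian of $A$. Pirola showed that $q_f\le(g+1)/2$ if this map is constant.
When it is not constant his criterion gives no bound.

Here we allow the Abel--Jacobi map to be non-constant, and we ask instead
which factors of $A$ it involves. This is controlled by the Hodge group
$\Hg$, whose definition is recalled in Section \ref{hodge}. We write $\sim$
for isogeny. Our first result is the following.

\begin{teo}\label{independent}
Let $f\colon S\to B$ be a non-trivial fibration with fixed part
$A\sim A_0\times A_1$, and assume that
\[
\Hg(A_0\times A_1\times J(B))=\Hg(A_0)\times\Hg(A_1\times J(B)).
\]
Then $q_f+\dim A_0\le g+1$. Equivalently,
\[
q_f\le \frac{g+1+\dim A_1}{2}.
\]
\end{teo}

The factor $A_0$ may have repeated factors, arbitrary Picard number and
exceptional Hodge classes.

The second result applies also to factors that $A$ shares with $J(B)$. We say
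that an abelian variety $X$ is \emph{of symplectic type} if
$L=\End(X)\otimes\QQ$ is a totally real field and $\Hg(X)$ is the full group
of $L$-linear symplectic automorphisms of $H^1(X,\QQ)$. In this case we set
$h(X)=\dim X/[L:\QQ]$.

\begin{teo}\label{symplectic}
Let $f\colon S\to B$ be a non-trivial fibration and let $A_0\times A_1$ be an
isogeny factor of its fixed part. Assume that $A_0$ is of symplectic type and
that $\Hom(A_0,A_1)=0$. Then
\[
\dim A_0+\dim A_1+h(A_0)\le g+1 .
\]
In particular, if $A$ has a simple factor $A_0$ of multiplicity one with
$\Hg(A_0)=\Sp_{2\dim A_0}$, then $q_f+\dim A_0\le g+1$.
\end{teo}

In both theorems the inequality $q_f+\dim A_0\le g+1$ says that the
complement of $A$ in $J(F)$ has dimension at least $\dim A_0-1$. The case
$A_1=0$ of Theorem \ref{independent}, and the case $A=A_0$, $L=\QQ$ of
Theorem \ref{symplectic}, are covered by Pirola's criterion. What is new is
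that an arbitrary complement $A_1$ is allowed, and that it raises the bound on
$q_f$ by only half of its dimension.

\begin{cor}\label{explicit}
Let $f\colon S\to B$ be a non-trivial fibration. The inequality
$q_f\le (g+1+k)/2$ holds in each of the following situations.
\begin{enumerate}
\item The base $B$ is arbitrary, and $k$ is the sum of the dimensions, counted
with multiplicity, of the simple factors of $A$ that either occur in $J(B)$
or are not of symplectic type.
\item $J(B)$ is of symplectic type, it occurs exactly $n$ times in $A$, and
$k=nb$.
\item $A\sim A_0\times A_1$, where $A_0$ is of CM type and $A_1\times J(B)$
has no factor of type IV in Albert's classification, and $k=\dim A_1$.
\item $A$ has a simple factor $A_0$ of odd dimension and multiplicity one with
$\End(A_0)=\Zeta$, and $k=q_f-\dim A_0$.
\end{enumerate}
\end{cor}

The modified Xiao conjecture therefore holds, in every genus, whenever $k\le1$
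in one of these situations. We single out one case.

\begin{cor}\label{elliptic}
Let $f\colon S\to B$ be a non-trivial fibration over an elliptic curve without
complex multiplication, and let $n$ be the multiplicity of $B$ in the fixed
part. Then $q_f\le (g+1+n)/2$. In particular \eqref{xiao} holds if $n\le 1$.
\end{cor}

These results fall short of the full conjecture. They do not give
\eqref{xiao} when, for example, $B$ is an elliptic curve and $A$ is a high
power of $B$.

The proofs start from an idea of Xiao \cite{xiao-pencil}: one wedges a general
holomorphic $1$-form with all the others and restricts the resulting $2$-forms
to a fibre. The restrictions represent the adjoint classes studied in
\cite{collino-pirola,pirola-zucconi}. Their components along the fixed part
are the obstruction to Xiao's argument over a base of positive genus, and
their relation with the Abel--Jacobi map is due to Pirola \cite{pirola}. These
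components are given by the cup product on $H^1(S)$, so they are invariant
under the Hodge group. We use this invariance to make enough of them vanish,
after correcting the $1$-forms by forms coming from $B$.

Section \ref{fibrations} contains the facts on $1$-forms that we need and the
basic dimension count. Section \ref{hodge} deals with Hodge groups. The
theorems and their corollaries are proved in Section \ref{bounds}. In Section
\ref{sharp} we discuss sharpness and the cases that remain open.

\section{One-forms on a fibred surface}\label{fibrations}

\begin{say}\label{kernel}
Throughout the paper $f\colon S\to B$ is a non-trivial fibration. We identify
$H^1(B)$ and $H^0(B,K_B)$ with their pull-backs to $S$. We shall use the
following standard fact, which is true for any fibration: a holomorphic
$1$-form on $S$ restricts to zero on a smooth fibre if and only if it comes
from the base (see \cite[\S 2.2]{bgn}).

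Since polarizable Hodge structures are semisimple, there is a decomposition of
rational Hodge structures
\[
H^1(S,\QQ)=H^1(B,\QQ)\oplus V,\qquad V\cong H^1(A,\QQ).
\]
Set $W=V^{1,0}\subset H^0(S,\Omega^1_S)$. It has dimension $q_f$ and it injects
into $H^0(F,K_F)$ for every smooth fibre $F$. For
$\alpha,\gamma\in H^0(S,\Omega^1_S)$ set
\[
(\alpha|\gamma)=\int_F\alpha\wedge\bar\gamma .
\]
This number does not depend on $F$. Orthogonal complements in $H^0(F,K_F)$
always refer to the positive definite Hermitian form
$i\int_F x\wedge\bar y$.
\end{say}

\begin{say}\label{tau}
Let $F$ be a smooth fibre and let $t$ be a local coordinate on $B$ at the
corresponding point. Near $F$ a holomorphic $2$-form $\Theta$ can be written
uniquely as $dt\wedge x$, where $x$ is a relative holomorphic $1$-form. Set
$\rho_F(\Theta)=x|_F\in H^0(F,K_F)$. It is zero exactly when $\Theta$ vanishes
along $F$.

For $\alpha,\beta,\gamma\in H^0(S,\Omega^1_S)$ define
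\[
\tau(\alpha,\beta,\gamma)=f_*(\alpha\wedge\beta\wedge\bar\gamma).
\]
The form $\alpha\wedge\beta\wedge\bar\gamma$ is $\bar\partial$-closed of type
$(2,1)$. Hence its push-forward is a $\bar\partial$-closed current of type
$(1,0)$, that is an element of $H^0(B,K_B)$. At the point corresponding to $F$
its value is
\begin{equation}\label{local}
\Bigl(\int_F\rho_F(\alpha\wedge\beta)\wedge\bar\gamma\Bigr)\,dt .
\end{equation}
Denote by $I(x,y,z,w)=\int_S x\cup y\cup z\cup w$ the cup product form on
$H^1(S,\C)$. By the projection formula, for every $\eta\in H^0(B,K_B)$ we have
\begin{gather}
\int_B\tau(\alpha,\beta,\gamma)\wedge\bar\eta
=I(\alpha,\beta,\bar\gamma,\bar\eta),\label{cup}\\
\tau(\eta,\beta,\gamma)=(\beta|\gamma)\,\eta,\qquad
\tau(\alpha,\eta,\gamma)=-(\alpha|\gamma)\,\eta .\label{base}
\end{gather}
The pairing $\int_B\eta'\wedge\bar\eta$ on $H^0(B,K_B)$ is non-degenerate, so
\eqref{cup} determines $\tau$.
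\end{say}

The next statement is the form in which we use Xiao's argument.

\begin{prop}\label{count}
Let $W'$ and $Z$ be subspaces of $H^0(S,\Omega^1_S)$, each meeting
$H^0(B,K_B)$ only in zero, and assume that $\tau(W',W',Z)=0$. Then at least
one of the following holds:
\begin{enumerate}
\item $\dim W'+\dim Z\le g+1$;
\item there is a fibration $\pi\colon S\to D$ onto a curve of genus at least
$2$ such that $W'\subset\pi^*H^0(D,K_D)$. The restriction of $\pi$ to a smooth
fibre of $f$ has degree $d\ge2$, and $g\ge 2g(D)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{kernel} we have $\dim Z\le g$, so (1) holds if $\dim W'\le 1$. Assume
from now on that $\dim W'\ge2$.

Suppose first that $\alpha_1\wedge\alpha_2\neq0$ for some
$\alpha_1,\alpha_2\in W'$, and choose a smooth fibre $F$ along which this
$2$-form does not vanish identically. The space $W'$ injects into
$H^0(F,\Omega^1_S|_F)$ and generates a locally free subsheaf $\mathcal E$ of
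rank two. For each $p\in F$, the elements of $W'$ that are zero in the fibre of
$\mathcal E$ at $p$ form a subspace of codimension two. Since $F$ is a curve, a
general $\alpha\in W'$ is a nowhere vanishing section of $\mathcal E$.

Consider the linear map
\[
W'\longrightarrow H^0(F,K_F),\qquad \beta\longmapsto\rho_F(\alpha\wedge\beta).
\]
If $\beta$ is in the kernel, then $\beta=u\alpha$ in $\mathcal E$ for a
rational function $u$ on $F$. As $\alpha$ vanishes nowhere, $u$ has no poles,
so it is constant. Thus the kernel is $\C\alpha$. By \eqref{local} and the
assumption on $\tau$, the image is orthogonal to $Z|_F$. Hence
$\dim W'-1\le g-\dim Z$, which is (1).

Suppose now that $\alpha_1\wedge\alpha_2=0$ for all $\alpha_1,\alpha_2\in W'$.
By the Castelnuovo--de Franchis theorem \cite[IV.5]{bhpv} there is a fibration
$\pi\colon S\to D$ with $g(D)\ge2$ and $W'\subset\pi^*H^0(D,K_D)$. Since
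$W'|_F\neq0$, the map $\pi|_F$ is not constant. If it had degree one, then
$(f,\pi)\colon S\to B\times D$ would be birational and $f$ would be trivial. So
$d\ge2$, and the Riemann--Hurwitz formula gives $g\ge2g(D)-1$.
\end{proof}

\section{Hodge groups}\label{hodge}

\begin{say}\label{hg}
Let $X$ be a complex abelian variety and set $V_X=H^1(X,\QQ)$. The unit circle
acts on $V_X\otimes\R$, the element $z$ acting as $z$ on $V_X^{1,0}$ and as
$\bar z$ on $V_X^{0,1}$. The \emph{Hodge group} $\Hg(X)$ is the smallest
algebraic subgroup of $\operatorname{GL}(V_X)$ defined over $\QQ$ whose real
points contain this circle. We need the following properties, for which we
refer to \cite[\S 1]{moonen-zarhin}.

The group $\Hg(X)$ is connected and reductive. It preserves every Hodge
substructure of $V_X$ and fixes every Hodge class in the tensor spaces of
$V_X$. Its Lie algebra contains over $\R$ the operator $J$ that acts as $i$ on
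$V_X^{1,0}$ and as $-i$ on $V_X^{0,1}$. It is a torus if $X$ is of CM type, and
it is semisimple if $X$ has no factor of type IV. The group $\Hg(X\times Y)$ is
a subgroup of $\Hg(X)\times\Hg(Y)$ that surjects onto both factors. For
$n\geq1$ the group $\Hg(X^n\times Y)$ is $\Hg(X\times Y)$, acting diagonally on
the copies of $V_X$.

We apply this to $\Alb(S)\sim A\times J(B)$. The form $I$ and the form
$\int_Fx\cup y$ on $H^1(S,\QQ)$ are Hodge classes, so both are invariant under
$\Hg(\Alb(S))$.
\end{say}

\begin{defin}
An abelian variety $X$ is \emph{of symplectic type} if $L=\End(X)\otimes\QQ$
is a totally real field and $\Hg(X)=\Res_{L/\QQ}\Sp_L(V_X)$, where the
$L$-bilinear symplectic form on $V_X$ is induced by a polarization.
\end{defin}

\begin{say}\label{sigma}
Such an $X$ is simple. We have $V_X\otimes\C=\bigoplus_\sigma V_\sigma$, where
$\sigma$ runs over the embeddings of $L$ in $\R$, and
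$\Hg(X)_\C=\prod_\sigma\Sp(V_\sigma)$. Each $V_\sigma$ is the direct sum of its
$(1,0)$-part $W_\sigma$, of dimension $h(X)$, and of the conjugate space
$\overline{W}_\sigma$.

By a theorem of Ribet \cite{ribet}, if $\End(X)\otimes\QQ$ is a totally real
field $L$ and $\dim X/[L:\QQ]$ is odd, then $X$ is of symplectic type. In
particular this applies to elliptic curves without complex multiplication.
\end{say}

The following lemma belongs to the circle of results on products in
\cite{hazama} and \cite[\S 3]{moonen-zarhin}. We include a proof because we
need it for an arbitrary $Y$.

\begin{lemma}\label{product}
If $X$ is of symplectic type and $\Hom(X,Y)=0$, then
$\Hg(X\times Y)=\Hg(X)\times\Hg(Y)$.
\end{lemma}

\begin{proof}
The Lie algebra of $\Hg(X\times Y)$ is reductive, so it is a direct sum of
ideals $\mathfrak s\oplus\mathfrak k$ defined over $\QQ$, where $\mathfrak k$
acts trivially on $V_X$ and $\mathfrak s$ maps isomorphically onto the Lie
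algebra of $\Hg(X)$. It is enough to show that $\mathfrak s$ acts trivially on
$V_Y$. Write $J=J'+J''$ with $J'\in\mathfrak s_\R$ and $J''\in\mathfrak k_\R$.
On each $V_\sigma$ the operator $J'$ coincides with $J$.

Let $T$ be a non-trivial irreducible representation of
$\mathfrak s_\C=\bigoplus_\sigma\mathfrak{sp}(V_\sigma)$ that occurs in
$V_Y\otimes\C$, and let $T\otimes M$ be the corresponding isotypic component.
Then $J'$ acts through $T$ and $J''$ acts through $M$. Let $\ell\ge1$ be the sum
of all the coordinates of the highest weight of $T$, in the usual coordinates
for the symplectic Lie algebras. Both $i\ell$ and $-i\ell$ are eigenvalues of
$J'$ on $T$. If $\mu$ is an eigenvalue of $J''$ on $M$, then $\mu+i\ell$ and
$\mu-i\ell$ are eigenvalues of $J$, so they belong to $\{i,-i\}$. Hence
$\ell=1$ and $\mu=0$. It follows that $T\cong V_\sigma$ for some $\sigma$. It
also follows that $J=J'$ on $T\otimes M$, because $J''=J-J'$ is semisimple.

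Thus, if $\mathfrak s$ acts non-trivially on $V_Y$, there is a non-zero
$\mathfrak s$-equivariant map $V_X\to V_Y$ defined over $\QQ$. Its image lies in
the sum of the non-trivial isotypic components, where $J=J'$. So it commutes
with $J$, and it is a morphism of Hodge structures. This contradicts
$\Hom(X,Y)=0$.
\end{proof}

\section{Bounds on the relative irregularity}\label{bounds}

\begin{say}
In this section we prove Theorems \ref{independent} and \ref{symplectic} and
their corollaries. In both theorems the factors $A_0$ and $A_1$ give Hodge
substructures $V_j\cong H^1(A_j,\QQ)$ of $V$, for $j=0,1$, with
$V_0\cap V_1=0$. We set $W_j=V_j^{1,0}$, so that $\dim W_j=\dim A_j$.
\end{say}

\begin{proof}[Proof of Theorem \ref{independent}]
Here $W=W_0\oplus W_1$. For $|z|=1$, consider the automorphism of $H^1(S,\C)$
that acts as $z$ on $W_0$, as $\bar z$ on $\overline W_0$, and as the identity
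on $V_1$ and on $H^1(B)$. By assumption it belongs to $\Hg(\Alb(S))(\R)$, so it
preserves $I$. Therefore $I$ vanishes on any four eigenvectors of this action
for which the product of the characters is non-trivial. By \eqref{cup} we get
\begin{gather}
\tau(W_0,W_0,W)=0,\label{first}\\
\tau\bigl(W_0,\,W_1\oplus H^0(B,K_B),\,W_1\bigr)=0.\label{second}
\end{gather}
In view of \eqref{first} we can apply Proposition \ref{count} with $W'=W_0$ and
$Z=W$. Its first alternative is the desired inequality. So we may assume that
$W_0\ne0$ and $W_0\subset\pi^*H^0(D,K_D)$, where $\pi\colon S\to D$ has degree
$d\ge2$ on the smooth fibres of $f$. Let $G$ be a smooth fibre of $\pi$.

We now correct the forms of $W_1$. For $\beta\in W_1$ define
$a(\beta)\in H^0(B,K_B)$ by requiring that
\[
\int_B a(\beta)\wedge\bar\eta=\frac1d\int_G\beta\wedge\bar\eta
\qquad\text{for all }\eta\in H^0(B,K_B),
\]
and set $\beta^\natural=\beta-a(\beta)$. If $\alpha,\gamma\in W_0$, the form
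$\alpha\wedge\bar\gamma$ comes from $D$, so its cohomology class is a multiple
of $[G]$. Integrating over $F$ we see that this class is
$d^{-1}(\alpha|\gamma)[G]$. Hence
\[
I(\alpha,\beta,\bar\gamma,\bar\eta)
=-\int_S\alpha\wedge\bar\gamma\wedge\beta\wedge\bar\eta
=-\frac{(\alpha|\gamma)}{d}\int_G\beta\wedge\bar\eta ,
\]
that is $\tau(\alpha,\beta,\gamma)=-(\alpha|\gamma)\,a(\beta)$. By \eqref{base}
it follows that $\tau(\alpha,\beta^\natural,\gamma)=0$. For $\gamma\in W_1$ the
same is true by \eqref{second}. Thus
\begin{equation}\label{third}
\tau(\alpha,\beta^\natural,\gamma)=0\qquad
\text{for all }\alpha\in W_0,\ \beta\in W_1,\ \gamma\in W .
\end{equation}
Fix a non-zero $\alpha_1\in W_0$. There are two cases.

\smallskip
Case (1). There is a $\beta\in W_1$ with $\alpha_1\wedge\beta^\natural\ne0$.
Choose a smooth fibre $F$ of $f$ such that
$\rho_F(\alpha_1\wedge\beta^\natural)\ne0$. Every non-zero $\alpha\in W_0$ has
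the form $(u\circ\pi)\alpha_1$, where $u$ is a non-zero rational function on
$D$. Since $F$ dominates $D$, we have
\[
\rho_F(\alpha\wedge\beta^\natural)
=(u\circ\pi|_F)\,\rho_F(\alpha_1\wedge\beta^\natural)\ne0 .
\]
So $\alpha\mapsto\rho_F(\alpha\wedge\beta^\natural)$ embeds $W_0$ in
$H^0(F,K_F)$. By \eqref{third} and \eqref{local} the image is orthogonal to
$W|_F$. Hence $\dim A_0\le g-q_f$.

\smallskip
Case (2). We have $\alpha_1\wedge\beta^\natural=0$ for every $\beta\in W_1$.
Then each $\beta^\natural$ restricts to zero on the general fibre of $\pi$, so
it comes from $D$ by \ref{kernel}. The forms $\beta^\natural$ and the forms of
$W_0$ span a space of dimension $q_f$. Therefore $g(D)\ge q_f$, and
\[
g\ge 2g(D)-1\ge 2q_f-1\ge q_f+\dim A_0-1 .
\]
This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symplectic}]
Write $\Alb(S)\sim A_0^n\times Y$ with $\Hom(A_0,Y)=0$. Here $n$ counts the
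copies of $A_0$ both in $A$ and in $J(B)$. We can choose the decomposition
$H^1(S,\QQ)\cong V_0^{\oplus n}\oplus V_Y$ so that the first summand is the
given $V_0$. We have $V_1\subset V_Y$, because $\Hom(A_0,A_1)=0$.

Fix an embedding $\sigma$ of $\End(A_0)\otimes\QQ$ in $\R$, and let
$V_\sigma\subset V_0\otimes\C$ be as in \ref{sigma}. By Lemma \ref{product} and
\ref{hg}, the group $\Hg(\Alb(S))_\C$ contains $\Sp(V_\sigma)$, and
\[
H^1(S,\C)=V_\sigma^{\oplus n}\oplus N .
\]
This decomposition respects the Hodge types. The group $\Sp(V_\sigma)$ acts
diagonally on the first summand and trivially on $N$, and
$V_1\otimes\C\subset N$. For $x\in H^1(S,\C)$ denote by
$x_1,\dots,x_n\in V_\sigma$ its components in the first summand.

Let $\psi$ be the restriction of $\int_Fx\cup y$ to the first copy of
$V_\sigma$. It is invariant and non-zero, so it is the symplectic form of
$V_\sigma$ up to a scalar. By invariance the first copy of $V_\sigma$ is
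orthogonal to $N$. Set $W''=W_0\oplus W_1$. For $\alpha\in W''$ we have
$\alpha_j=0$ if $j\ge2$, and
\begin{equation}\label{psi}
(\alpha|\gamma)=\psi(\alpha_1,\bar\gamma)\qquad\text{for }\gamma\in W_\sigma .
\end{equation}

By the first fundamental theorem of invariant theory
\cite[Chapter VI]{weyl}, the invariant multilinear forms on copies of
$V_\sigma$ are linear combinations of products of contractions by $\psi$. We
apply this to $I$. If $z$ lies in the first copy of $V_\sigma$, then in each
term $z$ is contracted with a component of one of the other three arguments.
So there are bilinear forms $c_j,c_j',c_j''$ on $H^1(S,\C)$ such that
\begin{multline*}
I(x,y,z,w)=\sum_{j=1}^n\Bigl(\psi(x_j,z)\,c_j(y,w)+\psi(y_j,z)\,c_j'(x,w)\\
+\psi(w_j,z)\,c_j''(x,y)\Bigr).
\end{multline*}
Take $x=\alpha$ and $y=\beta$ in $W''$, $z=\bar\gamma$ with
$\gamma\in W_\sigma$, and $w=\bar\eta$ with $\eta\in H^0(B,K_B)$. Then $z$ and
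all the $w_j$ lie in $\overline W_\sigma$, which is isotropic for $\psi$. So
the terms containing $c_j''$ vanish. Set $c=(c_1-c_1')/2$. Since $I$ is
antisymmetric in $x$ and $y$, from \eqref{psi} we obtain
\[
I(\alpha,\beta,\bar\gamma,\bar\eta)
=(\alpha|\gamma)\,c(\beta,\bar\eta)-(\beta|\gamma)\,c(\alpha,\bar\eta).
\]
Define a linear map $a\colon W''\to H^0(B,K_B)$ by
$\int_Ba(\beta)\wedge\bar\eta=c(\beta,\bar\eta)$. By \eqref{cup},
\[
\tau(\alpha,\beta,\gamma)=(\alpha|\gamma)\,a(\beta)-(\beta|\gamma)\,a(\alpha)
\qquad(\alpha,\beta\in W'',\ \gamma\in W_\sigma).
\]
Two forms coming from $B$ have zero wedge product, so \eqref{base} gives
\begin{multline*}
\tau\bigl(\alpha+a(\alpha),\beta+a(\beta),\gamma\bigr)\\
=\tau(\alpha,\beta,\gamma)+(\beta|\gamma)\,a(\alpha)-(\alpha|\gamma)\,a(\beta)=0 .
\end{multline*}

Hence Proposition \ref{count} applies to
\[
W'=\{\alpha+a(\alpha):\alpha\in W''\},\qquad Z=W_\sigma ,
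\]
which have dimensions $\dim A_0+\dim A_1$ and $h(A_0)$. The first alternative
is the inequality in the statement. In the second alternative we have
$g(D)\ge\dim W'$, so
\[
g+1\ge 2\dim W'\ge \dim A_0+\dim A_1+h(A_0).
\]
For the last assertion, take as $A_1$ a complement of $A_0$ in $A$ and note
that $h(A_0)=\dim A_0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{explicit} and \ref{elliptic}]
(1) Let $X_1,\dots,X_r$ be the pairwise non-isogenous simple factors of $A$
that are of symplectic type and do not occur in $J(B)$. Write
$A\sim A_0\times A_1$, where $A_0$ is the product of the $X_i$ taken with their
multiplicities. Then $\dim A_1=k$. Applying Lemma \ref{product} to each $X_i$
in turn we find
\[
\Hg(A\times J(B))=\Hg(X_1)\times\dots\times\Hg(X_r)\times\Hg(A_1\times J(B)).
\]
So Theorem \ref{independent} applies.

(2) Write $A\sim A_0\times J(B)^n$ with $\Hom(J(B),A_0)=0$. Lemma \ref{product},
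with $X=J(B)$ and $Y=A_0$, shows that the hypothesis of Theorem
\ref{independent} holds with $A_1=J(B)^n$.

(3) The group $\Hg(A_0)$ is a torus and $\Hg(A_1\times J(B))$ is semisimple, so
their Lie algebras have no common non-zero quotient. By Goursat's lemma the
hypothesis of Theorem \ref{independent} holds.

(4) By \ref{sigma} we have $\Hg(A_0)=\Sp_{2\dim A_0}$, and we apply Theorem
\ref{symplectic}.

Corollary \ref{elliptic} is the case $b=1$ of (2).
\end{proof}

\section{Sharpness and remaining cases}\label{sharp}

The inequality of Theorem \ref{independent} is attained in every odd genus
$g\ge3$, as the following elementary example shows. For $i=1,2$ let $D_i$ be
the curve $y_i^2=x_i\,p_i(x_i)$ of genus $g_i\ge1$, where $p_i$ is a polynomial
of degree $2g_i$ with simple non-zero roots. Resolving the rational function
$x_1/x_2$ on $D_1\times D_2$ we get a fibration $f\colon S\to\PP^1$. The fibre
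over a general point $t$ is a $(\Zeta/2\Zeta)^2$-covering of the line. Its three
intermediate quotients are $D_1$, $D_2$ and the curve $y^2=p_1(tx)p_2(x)$, of
genus $g_1+g_2-1$. Hence $g=2(g_1+g_2)-1$ and $q_f=g_1+g_2$. The fibration is
not trivial, because $q_f<g$. Since $J(\PP^1)=0$, the theorem applies with
$A_0=A$, and equality holds. We do not know whether the bound is optimal for
each positive value of $\dim A_1$.

The hypothesis of Theorem \ref{independent} cannot be removed, since the
examples of \cite{pirola} and \cite{albano-pirola} violate its conclusion with
$A_0=A$.

Finally, the theorem restricts the shape of a possible counterexample to
\eqref{xiao}. Such a fibration has $2q_f-g-1\ge2$, and every decomposition
$A\sim A_0\times A_1$ as in Theorem \ref{independent} must have
$\dim A_1\ge 2q_f-g-1$. In particular, over an elliptic curve $B$ without
complex multiplication, the conjecture is reduced to fibrations whose fixed
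part contains $B^2$. Our method does not decide this case.

\end{document}
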